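\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\journal{\empty}

\begin{document}

\begin{frontmatter}

\title{A short proof of unboundedness for asymmetric oscillations at completely degenerate resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $x''+ax^+-bx^-=f(t)$ at resonance, with a $2\pi$-periodic forcing whose discriminant function $\Phi_f$ vanishes identically. For analytic $f$, Liang and Li \cite{LL} gave three criteria for the existence of an unbounded solution, in terms of averaged coefficients $[P_1]$, $[P_2]$, $[P_3]$. We prove all three at once, using one averaging transformation and the intermediate value theorem. The proof needs only $f\in C^5$ and gives the growth rate of the solution. We also reprove their result on $x''+4x^+-x^-=\cos kt$, $4\nmid k$, where the numerical integration used for $k=1$ is replaced by the identity $[P_3](\theta)=-\frac{(3\pi+2)(3\pi+4)}{1728}\cos4\theta$.
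\end{abstract}

\begin{keyword}
Asymmetric oscillators; Resonance; Unbounded solutions; Wa\.zewski's principle
\end{keyword}

\end{frontmatter}

\section{Introduction}

Whether periodic forcing can drive a nonlinear oscillator to infinity is a question that goes back to Littlewood \cite{Littlewood}. Morris \cite{Morris} showed that it cannot for $x''+2x^3=p(t)$. When the restoring force grows linearly, resonance becomes possible and the answer depends on the forcing. A basic example, which comes from the work of Fu\v{c}\'{\i}k \cite{Fucik} and Dancer \cite{Dancer} on jumping nonlinearities, is
\begin{equation}\label{equ}
x''+ax^+-bx^-=f(t).
\end{equation}
Here $x^\pm=\max\{\pm x,0\}$, the constants $a\neq b$ are positive, and $f$ has period $2\pi$. The study of boundedness for \eqref{equ} began with Ortega \cite{Ortega}.

Throughout the paper we assume the resonance condition
\[
\omega_0:=\frac12\left(\frac1{\sqrt a}+\frac1{\sqrt b}\right)=\frac nm,
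\]
with $m,n$ coprime positive integers. Denote by $C$ the solution of the unforced equation with $C(0)=1$, $C'(0)=0$, and put $S=C'$. The function $C$ is of class $C^2$ and has period $2\pi\omega_0$. Conservation of energy gives
\begin{equation}\label{energy}
S^2-CC''=S^2+a(C^+)^2+b(C^-)^2=a.
\end{equation}
To first order, large solutions of \eqref{equ} are governed by the discriminant
\[
\Phi_f(\theta)=\int_0^{2\pi}C(\omega_0\theta+nt)f(nt)\,dt.
\]
For smooth $f$, Liu \cite{Liu} obtained boundedness of all solutions if $\Phi_f$ has no zeros. Alonso and Ortega \cite{AO} found unbounded solutions if $\Phi_f$ has zeros and all are simple. For analytic $f$, Li and Li \cite{LiLi} allowed degenerate zeros, provided that $\Phi_f\not\equiv0$. The case $\Phi_f\equiv0$ was treated recently by Liang and Li \cite{LL}, and the purpose of this paper is to give a short proof of their theorem.

We first recall their notation. Let $[F](\theta)=\frac1{2\pi}\int_0^{2\pi}F(\theta,s)\,ds$, and set
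\[
g(\theta,s)=C(ns)f(\theta+ns),\qquad
\kappa=n\sqrt{\frac2a},\qquad \beta=\frac na,\qquad \delta=\frac{\kappa}{4a}.
\]
These are the constants of \cite{LL}, with $\rho=\sqrt{2m/(an)}$ substituted. A shift of the integration variable shows that $\Phi_f(\theta)=2\pi[g](-\omega_0\theta)$. So if $\Phi_f\equiv0$, there is a unique function $Q(\theta,s)$, $2\pi$-periodic in both variables, with $Q_s=g$ and $[Q]=0$. Writing $B=\kappa Q/2$, the functions introduced in \cite{LL} are
\begin{equation}\label{G}
G_0=\beta g^2-\kappa gB_\theta,\qquad
G_1=\delta g^3-\frac\kappa2\,gB_\theta^2,\qquad
G_2=B_\theta G_1,
\end{equation}
and
\begin{equation}\label{P}
\begin{gathered}
P_1=G_0,\qquad P_2=G_1+B\,\partial_\theta G_0,\\
P_3=G_2+B\,\partial_\theta G_1+BB_\theta\,\partial_\theta G_0+\tfrac12B^2\partial_\theta^2G_0
=\partial_\theta\Bigl(BG_1+\tfrac12B^2\partial_\theta G_0\Bigr).
\end{gathered}
\end{equation}
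A zero of a function is called nondegenerate if the derivative does not vanish there. For analytic $f$, the first assertion below is Theorem 1.1 of \cite{LL}.

\begin{theorem}\label{th}
Let $f\in C^5(\mathbb R)$ be $2\pi$-periodic with $\Phi_f\equiv0$. Equation \eqref{equ} has an unbounded solution in each of the following cases:

(1) $[P_1]$ is not constant;

(2) $[P_1]$ is constant, and $[P_2]$ has a nondegenerate zero;

(3) $[P_1]$ is constant, $[P_2]\equiv0$, and $[P_3]$ has a nondegenerate zero.

\noindent
More precisely, in case $(j)$ take any $\theta_*$ with $[P_j]'(\theta_*)\neq0$ and, if $j\ge2$, with $[P_j](\theta_*)=0$. Then there is a solution such that
\begin{equation}\label{rate}
\frac12\Bigl(x'^2+a(x^+)^2+b(x^-)^2\Bigr)\sim
\left(-\frac{j+1}{2n}\,[P_j]'(\theta_*)\,t\right)^{\frac2{j+1}},
\end{equation}
where $t\to+\infty$ if $[P_j]'(\theta_*)<0$, and $t\to-\infty$ if $[P_j]'(\theta_*)>0$.
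\end{theorem}

The proof in \cite{LL} starts with four averaging transformations. Case (1) is then handled by an iteration lemma near a maximum of $[P_1]$, which uses analyticity. Case (2) is handled by a Lyapunov--Perron contraction in a weighted sequence space, and case (3) by an adaptation of that contraction.

Our proof rests on two observations. First, only one of the four transformations is needed. After it, the variables $\theta$ and $u=r^{-1/2}$ move by $O(u^3)$ in one period, so the Poincar\'e map can be read off by freezing them. Second, one and the same region
\[
|\theta-\theta_*|\le r^{-1/4},\qquad r\ge R,
\]
serves in all three cases. Inside it the Poincar\'e map increases $r$, and its two sides are pushed outwards. By the intermediate value theorem some orbit never leaves it. No estimate on the derivatives of the Poincar\'e map is required.

The choice of the phase as independent variable and the transformation that we keep are those of \cite{LL}. The last step is a discrete form of Wa\.zewski's principle \cite{Wazewski}; sectors with repelling sides are a classical tool at parabolic fixed points, see McGehee \cite{McGehee} and Easton \cite{Easton}. The longer arguments of \cite{LL} also give information beyond their Theorem 1.1, which we do not reprove: an open set of escaping data in case (1), and a finer expansion of the angle in cases (2) and (3). The rate \eqref{rate} for $j=2$ appears there as well.

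The main application in \cite{LL} is to the equation
\begin{equation}\label{model}
x''+4x^+-x^-=\cos kt,\qquad k=1,2,3,\dots,
\end{equation}
which has unbounded solutions for $4\mid k$ by \cite{LiLi}. We include a proof of this application too.

\begin{theorem}[{\cite[Theorem 1.2]{LL}}]\label{th2}
Equation \eqref{model} has an unbounded solution if $k\in\{1,2\}$, and has only bounded solutions if $k\ge3$ and $4\nmid k$.
\end{theorem}

For $k=1$, the argument of \cite{LL} relies on a numerical integration to see that $[P_3]\not\equiv0$. We compute $[P_3]$ in closed form by two integrations by parts. The reflection argument for $k\ge3$, the selection of harmonics for $k=1$, and the second expression for $P_3$ in \eqref{P} are due to \cite{LL}.

Section 2 computes the Poincar\'e map, Section 3 proves Theorem \ref{th}, and Section 4 proves Theorem \ref{th2}. None of the results cited above is used in the proofs.

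\section{The normal form}

In this section $f\in C^5$ and $\Phi_f\equiv0$. All $O$-terms are uniform in the angle and in $s$.

\medskip
\noindent\textbf{Step 1: The phase as independent variable.}
Put
\[
x=A\,C(ns),\qquad x'=A\,S(ns),\qquad A>0,\qquad E=\frac a2A^2-xf(t).
\]
By \eqref{energy}, the map $(A,s)\mapsto(x,x')$ has Jacobian $-naA\ne0$, and for large $A$ equation \eqref{equ} becomes
\[
n\frac{ds}{dt}=1-\frac{C(ns)f(t)}{aA},\qquad \frac{dE}{dt}=-xf'(t).
\]
We take $s$ as the independent variable and write $t=\varphi+ns$. With $g=g(\varphi,s)$ we then have $E=\frac a2A^2-Ag$ and
\[
\frac{d\varphi}{ds}=\frac{ng}{aA-g},\qquad
\frac{dE}{ds}=-\frac{naA^2g_\varphi}{aA-g}.
\]
Regard $A=\bigl(g+\sqrt{2aE+g^2}\bigr)/a$ as a function of $(E,\varphi,s)$. Since $A_E=1/(aA-g)$ and $A_\varphi=Ag_\varphi/(aA-g)$, this is the Hamiltonian system
\begin{equation}\label{H}
\frac{d\varphi}{ds}=H_E,\quad \frac{dE}{ds}=-H_\varphi,\qquad
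H=nAg=\beta g^2+\kappa g\sqrt{E+\frac{g^2}{2a}}.
\end{equation}
Each of these steps can be reversed. Hence a solution of \eqref{H} along which $E$ stays large gives a solution of \eqref{equ}.

\medskip
\noindent\textbf{Step 2: One averaging transformation.}
Let $u=r^{-1/2}$. For large $r$, the generating function $r\varphi-2\sqrt r\,B(\varphi,s)$ defines a canonical transformation $(r,\theta)\mapsto(E,\varphi)$, $2\pi$-periodic in $s$, by
\begin{equation}\label{change}
E=r\bigl(1-2uB_\varphi(\varphi,s)\bigr),\qquad \varphi=\theta+uB(\varphi,s).
\end{equation}
As $2B_s=\kappa g$, the new Hamiltonian is
\[
K=H-\kappa\sqrt r\,g
=\beta g^2+\frac{\kappa g}{u}\left(\sqrt{(1-uB_\varphi)^2+u^2\Bigl(\frac{g^2}{2a}-B_\varphi^2\Bigr)}-1\right),
\]
where $g$ and $B$ are evaluated at $(\varphi,s)$. The singularity at $u=0$ is removable, and the right-hand side is analytic in $(u,g,B_\varphi)$ for small $|u|$. By the implicit function theorem, $K=K(u,\theta,s)$ is therefore of class $C^4$ in $(u,\theta)$ for small $|u|$. It is continuous in $(u,\theta,s)$ together with these derivatives, and $2\pi$-periodic in $\theta$ and $s$.

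Expanding the square root about $1-uB_\varphi$ and using \eqref{G}, we find
\[
K=G_0+\frac{uG_1}{1-uB_\varphi}+O(u^3)=G_0+uG_1+u^2G_2+O(u^3),
\]
still with argument $(\varphi,s)$. By \eqref{change}, $\varphi=\theta+uB+u^2BB_\theta+O(u^3)$, with $B$ now evaluated at $(\theta,s)$. Substituting this and comparing with \eqref{P} gives
\begin{equation}\label{K}
K=P_1(\theta,s)+uP_2(\theta,s)+u^2P_3(\theta,s)+O(u^3).
\end{equation}

\medskip
\noindent\textbf{Step 3: The Poincar\'e map.}
The equations of motion are
\[
\frac{dr}{ds}=-K_\theta,\qquad \frac{d\theta}{ds}=-\frac12u^3K_u.
\]
Let $T=2\pi$ or $T=-2\pi$, and let $\mathcal P:(r,\theta)\mapsto(r_1,\theta_1)$ be the map from $s=0$ to $s=T$. On this interval $r$ changes by $O(1)$, so $\mathcal P$ is defined and continuous for large $r$, and both $u$ and $\theta$ change by $O(u^3)$. Freezing them at their initial values, we obtain
\[
r_1=r-T[K]_\theta+O(u^3),\qquad \theta_1=\theta-\frac T2u^3[K]_u+O(u^5).
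\]
Since $K$ is $C^4$, Taylor's formula and \eqref{K} give
\[
[K]_\theta=[P_1]'+u[P_2]'+u^2[P_3]'+O(u^3),\qquad
[K]_u=[P_2]+2u[P_3]+O(u^2).
\]
Thus in case $(j)$ of Theorem \ref{th}, for each $j=1,2,3$ and with $h=[P_j]\in C^2$,
\begin{equation}\label{map}
\left\{
\begin{aligned}
r_1&=r-Tu^{j-1}h'(\theta)+O(u^j),\\
\theta_1&=\theta-\frac{j-1}2\,Tu^{j+1}h(\theta)+O(u^{j+2}).
\end{aligned}
\right.
\end{equation}

\section{Unbounded solutions}

The three cases of Theorem \ref{th} follow from one lemma.

\begin{lemma}\label{escape}
Let $j\ge1$ and $h\in C^2$, and let $\mathcal P$ be a continuous map of the form \eqref{map}, defined for large $r$. Suppose that
\[
(j-1)h(\theta_*)=0,\qquad \alpha:=-Th'(\theta_*)>0.
\]
Then $\mathcal P$ has an orbit $(r_N,\theta_N)_{N\ge0}$, with $r_0$ as large as we please, such that
\[
|\theta_N-\theta_*|\le r_N^{-1/4},\qquad r_N^{(j+1)/2}\sim\frac{j+1}2\,\alpha N\quad\text{as } N\to\infty.
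\]
\end{lemma}

\begin{proof}
Put $\tau=\theta-\theta_*$, $w=r^{1/4}\tau$ and $D=\{r\ge R,\ |w|\le1\}$. In $D$ we have $\tau^2\le u$, so \eqref{map} reads
\begin{equation}\label{local}
r_1=r\Bigl(1+\alpha u^{j+1}+O(u^{j+3/2})\Bigr),\qquad
\tau_1=\tau\Bigl(1+\frac{j-1}2\alpha u^{j+1}\Bigr)+O(u^{j+2}).
\end{equation}
Consequently
\[
w_1=w\Bigl(1+\frac{2j-1}4\alpha u^{j+1}\Bigr)+O(u^{j+3/2}).
\]
For every sufficiently large $R$, the following therefore holds in $D$:
\begin{equation}\label{push}
r_1-r\ge\frac\alpha2u^{j-1};\qquad w_1>1\ \text{ if } w=1;\qquad w_1<-1\ \text{ if } w=-1.
\end{equation}

Let $I_0$ be the segment $\{r=R,\ |w|\le1\}$. We construct closed segments $I_0\supset I_1\supset\cdots$ such that $\mathcal P^N(I_N)$ lies in $D$ and meets both sides $w=\pm1$. Suppose that $I_N$ is given. By \eqref{push}, the continuous function $w\circ\mathcal P^{N+1}$ takes a value above $1$ and a value below $-1$ on $I_N$. It therefore maps some closed subsegment $I_{N+1}$ onto $[-1,1]$. Since $r$ has increased, $\mathcal P^{N+1}(I_{N+1})\subset D$, as required.

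The orbit of a point of $\bigcap_N I_N\neq\varnothing$ stays in $D$. By \eqref{push}, $r_N$ increases and cannot have a finite limit, so $r_N\to\infty$. Then \eqref{local} gives
\[
r_{N+1}^{(j+1)/2}-r_N^{(j+1)/2}\longrightarrow\frac{j+1}2\,\alpha,
\]
and the asymptotic formula follows by summation.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th}.}
In each case a point $\theta_*$ as in the statement exists. Choose the sign of $T$ so that $\alpha=-T[P_j]'(\theta_*)>0$, and apply Lemma \ref{escape} to \eqref{map}. The resulting orbit gives a solution $(r(s),\theta(s))$, defined for $s/T\ge0$, with $\theta(s)$ bounded and $r(s)=r_N+O(1)$ for $N\le s/T\le N+1$. Hence
\[
r(s)^{(j+1)/2}\sim-\frac{j+1}2\,[P_j]'(\theta_*)\,s .
\]
By Steps 1 and 2 of Section 2, it corresponds to a solution of \eqref{equ} with $t=ns+O(1)$ and $\frac a2A^2\sim E\sim r$. In view of \eqref{energy}, this is \eqref{rate}. At $s=NT$ we have $x=A\to\infty$, so the solution is unbounded.
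\hfill\qedsymbol

\section{Application}

We turn to equation \eqref{model}, for which $n=3$, $m=4$, $\kappa^2=9/2$, $\beta=3/4$ and $\delta=\kappa/16$. We begin with the bounded cases, by a condensed form of the reflection argument of \cite{LL}.

\begin{lemma}\label{periodic}
Let $k\ge3$ and $4\nmid k$. There is $M>0$ such that every solution of \eqref{model} with $|x|+|x'|\ge M$ at some time is periodic.
\end{lemma}

\begin{proof}
On each half-line, \eqref{model} is one of the linear equations
\[
(L_\omega)\qquad X''+\omega^2X=\cos kt,\qquad\omega=1,2,
\]
whose solutions are $X=\Lambda\cos(\omega t+\psi)+(\omega^2-k^2)^{-1}\cos kt$. For large $\Lambda$, the function $X/\Lambda$ is $C^1$-close to $\cos(\omega t+\psi)$. So $X$ has exactly $2\omega$ zeros in each period $2\pi$, and $|X'|/\Lambda$ is close to $\omega$ at all of them.

Let $(\mu,\nu)=(1,2)$ if $k$ is odd, and $(\mu,\nu)=(2,1)$ if $k\equiv2\pmod4$. Put $\ell=\pi/\mu$. As $k/\mu$ is odd, $\cos k(t+\ell)=-\cos kt$, and every solution of $(L_\mu)$ satisfies $X(t+\ell)=-X(t)$. Hence a solution of \eqref{model} that enters the half-line of $(L_\mu)$ at large speed leaves it exactly a time $\ell$ later, with the opposite velocity.

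If $M$ is large, the given solution $x$ enters the half-line of $(L_\nu)$ at large speed at some time $t_0$. Let $X$ solve $(L_\nu)$ with the same data at $t_0$, and let $t_0<t_1<\cdots$ be its consecutive zeros. Each function $(-1)^pX(t-p\ell)$ also solves $(L_\nu)$. By the previous paragraph and induction on $p$,
\[
x(t)=(-1)^pX(t-p\ell)\qquad\text{for } t_p+p\ell\le t\le t_{p+1}+p\ell,\quad p=0,1,2,\dots.
\]
Take $p=2\nu$, so that $t_p=t_0+2\pi$. Then $x$ has the same data at $t_0+2\pi+2\nu\ell$ as at $t_0$. Since $2\pi+2\nu\ell$ is a period of $\cos kt$, it is a period of $x$.
\end{proof}

Next we compute the averaged coefficients in the two remaining cases.

\begin{lemma}\label{coefficients}
For equation \eqref{model} with $k=1,2$ we have $\Phi_f\equiv0$. If $k=2$, then $[P_1](\theta)-\frac1{32}\cos4\theta$ is constant. If $k=1$, then $[P_1]$ is constant, $[P_2]\equiv0$, and
\begin{equation}\label{P3}
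[P_3](\theta)=-\frac{(3\pi+2)(3\pi+4)}{1728}\cos4\theta.
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=3s$, and let $\langle\cdot\rangle$ be the mean over $0\le\sigma\le6\pi$. The function $C$ has period $3\pi/2$, and
\[
C(\sigma)=\cos2\sigma\ \text{ on }\Bigl[-\frac\pi4,\frac\pi4\Bigr],\qquad
C(\sigma)=-2\sin\Bigl(\sigma-\frac\pi4\Bigr)\ \text{ on }\Bigl[\frac\pi4,\frac{5\pi}4\Bigr].
\]
Let $\gamma(\sigma)=C(\sigma)e^{ik\sigma}$. The shift $\sigma\mapsto\sigma+3\pi/2$ multiplies $\gamma$ by $(-i)^k\ne1$. Thus $\langle\gamma\rangle=0$, and the shift multiplies the zero-mean primitive $q$ of $\gamma$ by the same factor. We have
\[
g=\operatorname{Re}\bigl(e^{ik\theta}\gamma\bigr),\qquad
B=\frac\kappa6\operatorname{Re}\bigl(e^{ik\theta}q\bigr).
\]
In particular $[g]\equiv0$, that is, $\Phi_f\equiv0$.

By \eqref{G} and \eqref{P}, $P_j$ is homogeneous of degree $j+1$ in $g$, $B$ and their $\theta$-derivatives. It therefore contains only the harmonics $e^{ipk\theta}$ with $|p|\le j+1$ and $p\equiv j+1\pmod 2$. The shift multiplies the coefficient of $e^{ipk\theta}$ by $(-i)^{pk}$, so this harmonic is absent from $[P_j]$ unless $4\mid pk$. The top harmonic $p=j+1$ is found by substituting
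\begin{equation}\label{top}
g\to\frac12e^{ik\theta}\gamma,\qquad B\to\frac\kappa{12}e^{ik\theta}q.
\end{equation}
Under this substitution, the second terms of $G_0$ and $G_1$ in \eqref{G} contribute multiples of $\gamma q^j=(q^{j+1})'/(j+1)$, which has mean zero. So they may be dropped.

\medskip
\noindent\textbf{Case I: $k=2$.}
Only $1$ and $e^{\pm4i\theta}$ occur in $[P_1]$. By \eqref{top}, the coefficient of $e^{4i\theta}$ is
\[
\frac\beta4\langle\gamma^2\rangle
=\frac3{16}\cdot\frac2{3\pi}\int_{-\pi/4}^{5\pi/4}C^2e^{4i\sigma}\,d\sigma
=\frac3{16}\cdot\frac2{3\pi}\cdot\frac\pi8=\frac1{64}.
\]
Here the interval $[\pi/4,5\pi/4]$, on which $C^2=2-2\sin2\sigma$, contributes nothing. This proves the claim for $k=2$.

\medskip
\noindent\textbf{Case II: $k=1$.}
The condition $4\mid p$ shows that $[P_1]$ is constant and $[P_2]\equiv0$. Since $P_3$ is a $\theta$-derivative, only $e^{\pm4i\theta}$ occur in $[P_3]$. By \eqref{P} and \eqref{top}, the coefficient of $e^{4i\theta}$ is
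\[
4i\left\langle\frac{\kappa\delta}{96}\gamma^3q+\frac{i\kappa^2\beta}{576}\gamma^2q^2\right\rangle=\frac{J}{64\pi},\qquad
J=\int_{-\pi/4}^{5\pi/4}\Bigl(\frac i2\gamma^3q-\gamma^2q^2\Bigr)d\sigma.
\]
We integrate by parts twice, using
\[
\gamma+\frac i2\gamma'=\frac12(C+iS)e^{i\sigma},\qquad
\bigl((C+iS)e^{i\sigma}\bigr)'=i(C''+C)e^{i\sigma}=-3iC^+e^{i\sigma}.
\]
The boundary terms cancel, because $\gamma^2q^2$ and $q^3(C+iS)e^{i\sigma}$ have period $3\pi/2$. With $q_\pm=q(\pm\pi/4)$, we get
\[
\begin{aligned}
J&=-\int_{-\pi/4}^{5\pi/4}\gamma q^2\Bigl(\gamma+\frac i2\gamma'\Bigr)d\sigma
=-\frac16\int_{-\pi/4}^{5\pi/4}(q^3)'\,(C+iS)e^{i\sigma}\,d\sigma\\
&=-\frac i2\int_{-\pi/4}^{\pi/4}q^3\gamma\,d\sigma
=-\frac i8\bigl(q_+^4-q_-^4\bigr).
\end{aligned}
\]
To find $q_\pm$, integrate $\gamma$ over the two arcs and use $q(5\pi/4)=-iq_-$. This gives
\[
q_+-q_-=\frac{2\sqrt2}3,\qquad -iq_--q_+=\pi e^{-i\pi/4},
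\qquad\text{so}\qquad q_\pm=\frac{\pm2+i(3\pi+2)}{3\sqrt2}.
\]
Therefore $J=\frac14\operatorname{Im}q_+^4=-\frac\pi{54}(3\pi+2)(3\pi+4)$, and $[P_3]=\frac J{32\pi}\cos4\theta$. This is \eqref{P3}.
\end{proof}

The constant in \eqref{P3} is $-0.0887587\ldots$, in agreement with the numerical value in \cite{LL}.

\medskip
\noindent\textbf{Proof of Theorem \ref{th2}.}
If $k\ge3$ and $4\nmid k$, then by Lemma \ref{periodic} a solution either satisfies $|x|+|x'|<M$ for all $t$ or is periodic. In both cases it is bounded.

By Lemma \ref{coefficients}, case (1) of Theorem \ref{th} applies for $k=2$ with $\theta_*=\pi/8$, and case (3) applies for $k=1$ with $\theta_*=-\pi/8$. In both cases $[P_j]'(\theta_*)<0$. We obtain solutions that are unbounded as $t\to+\infty$, with amplitude of order $t^{1/2}$ for $k=2$ and $t^{1/4}$ for $k=1$.
\hfill\qedsymbol

\section*{Data availability}
This work involves no data.

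\begin{thebibliography}{99}
\small

\bibitem{AO}
J.~M. Alonso, R.~Ortega, Roots of unity and unbounded motions of an asymmetric oscillator, J. Differential Equations 143 (1998) 201--220.

\bibitem{Dancer}
E.~N. Dancer, Boundary-value problems for weakly nonlinear ordinary differential equations, Bull. Austral. Math. Soc. 15 (1976) 321--328.

\bibitem{Easton}
R.~W. Easton, Parabolic orbits in the planar three-body problem, J. Differential Equations 52 (1984) 116--134.

\bibitem{Fucik}
S.~Fu\v{c}\'{\i}k, Solvability of Nonlinear Equations and Boundary Value Problems, Reidel, Dordrecht, 1980.

\bibitem{LiLi}
M.~Li, X.~Li, The existence of unbounded solutions of asymmetric oscillations in the degenerate resonant case, Proc. Roy. Soc. Edinburgh Sect. A 154 (2024) 285--303.

\bibitem{LL}
Y.~Liang, X.~Li, Bounded and unbounded solutions of asymmetric oscillations in the completely degenerate resonant case, arXiv:2611.35778 (2026).

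\bibitem{Littlewood}
J.~E. Littlewood, Some Problems in Real and Complex Analysis, Heath, Lexington, MA, 1968.

\bibitem{Liu}
B.~Liu, Boundedness in asymmetric oscillations, J. Math. Anal. Appl. 231 (1999) 355--373.

\bibitem{McGehee}
R.~McGehee, A stable manifold theorem for degenerate fixed points with applications to celestial mechanics, J. Differential Equations 14 (1973) 70--88.

\bibitem{Morris}
G.~R. Morris, A case of boundedness in Littlewood's problem on oscillatory differential equations, Bull. Austral. Math. Soc. 14 (1976) 71--93.

\bibitem{Ortega}
R.~Ortega, Asymmetric oscillators and twist mappings, J. London Math. Soc. (2) 53 (1996) 325--342.

\bibitem{Wazewski}
T.~Wa\.zewski, Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires, Ann. Soc. Polon. Math. 20 (1947) 279--313.

\end{thebibliography}

\end{document}
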